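\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Max}{Max}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\title{Classification of complete projective special real manifolds of dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the complete projective special real threefolds. In every dimension $n$ we give a normal form, unique up to $\OO(n)$, for the complete projective special real manifolds without singularities at infinity, and we describe the remaining ones by cubics which are nonnegative on a light cone. We also prove that a closed hyperbolic component of a level set of a homogeneous polynomial is complete, whatever the degree. This answers a question of Cort\'es, Nardmann and Suhr.
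\end{abstract}

\tableofcontents

\section*{Introduction}
The vector multiplet scalars of five-dimensional supergravity take values in a projective special real manifold \cite{GST,DV}, a locally strictly convex piece of the level set of a cubic form (Definition \ref{psr}). If such a manifold is complete and has dimension $n$, the r-map and the c-map turn it into a complete quaternionic K\"ahler manifold of dimension $4n+8$ \cite{CHM}. The complete curves were listed in \cite{CHM}, and the complete surfaces by Cort\'es, Dyckmanns and Lindemann \cite{CDL}. In higher dimensions, lists are known for homogeneous manifolds \cite{DV} and for reducible cubics \cite{CDJL}. Lindemann \cite{L1} proved that the complete manifolds of dimension $n$ are, up to isomorphism, the hypersurfaces
\[ \cH_q:=\{(t,y)\in\bR\times\bR^n \mid h_q(t,y)=1,\ t>|y|\},\qquad h_q:=t^3-3t|y|^2+2q(y), \]
where $q$ is a cubic form with $\|q\|:=\max_{|y|=1}q(y)\le1$. However, $q$ depends on a base point, and it remained open to decide which of the $\cH_q$ are isomorphic.

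Our first result is the classification in dimension three.

\begin{Th}\label{T1}
Up to isomorphism, the complete projective special real threefolds form a four-parameter family, a one-parameter family and six discrete examples. Each of them occurs exactly once in the following list:
\begin{itemize}
\item[a)] $\cH_q$, where $q$ is a harmonic cubic form on $\bR^3$ with $\|q\|\le1$, taken modulo $\OO(3)$,
\item[b)] $\{xyz-(y+z)u^2-y^3-bz^3=1,\ y>0,\ z>0\}$, where $b\in[0,1]$,
\item[c)] $\{xyz-(y+z)u^2=1,\ y>0,\ z>0\}$,
\item[d)] $\{xyz-yu^2-y^3-z^3=1,\ y>0,\ z>0\}$,
\item[e)] $\{xyz-yu^2-z^3=1,\ y>0,\ z>0\}$,
\item[f)] $\{y(xz-u^2-y^2)=1,\ y>0,\ z>0\}$,
\item[g)] $\{y(xz-u^2)=1,\ y>0,\ z>0\}$,
\item[h)] $\{y(xy-z^2-u^2)=1,\ y>0\}$.
\end{itemize}
\end{Th}

The manifolds $\cH_0$ and f)--h) are the reducible examples of \cite{CDJL}.

For arbitrary dimension we need some terminology. A \emph{singular ray} of $\cH\subset\{h=1\}$ is a ray $\bR^{>0}e$ in the boundary of the cone $\bR^{>0}\cdot\cH$ with $dh_e=0$. Its \emph{corank} is $\dim\ker\p^2h_e-1$, and a ray of corank $0$ is a \emph{node}. We call $\cH$ \emph{regular} if it has no singular ray. This is the generic case: $\cH_q$ is regular if and only if $\|q\|<1$. A cubic form $q$ is \emph{balanced} if $0$ lies in the convex hull of
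\[ \Max(q):=\{v\in\bR^n \mid |v|=1,\ q(v)=\|q\|\}. \]
Finally, for $m\ge 0$ put $A(z)=z_0^2-z_1^2-\dots-z_m^2$ and $L=\{z_0>0,\ A(z)>0\}\subset\bR^{m+1}$. A cubic form $c(z,u)$ on $\bR^{m+1}\times\bR^k$ is \emph{admissible} if $c\ge0$ on $\p L\times\bR^k$ and $\p_u^2c$ is positive definite on $L\times\bR^k$.

\begin{Th}\label{T2}
Let $n\ge2$.
\begin{enumerate}
\item[1)] Every regular complete projective special real manifold of dimension $n$ is isomorphic to $\cH_q$ for a balanced $q$ with $\|q\|<1$, and this $q$ is unique up to $\OO(n)$. Taking the harmonic part of $q$ gives a bijection from the set of isomorphism classes onto $\mathcal D_n/\OO(n)$, where $\mathcal D_n$ is a bounded open convex set in the space of harmonic cubics on $\bR^n$.
\item[2)] The complete projective special real manifolds of dimension $n$ with a marked singular ray of corank $k$ are, up to isomorphism, exactly the hypersurfaces
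\[ \cH(c):=\{(x,z,u)\mid xA(z)-c(z,u)=1,\ z\in L\},\qquad m=n-1-k, \]
with $c$ admissible and with the ray through $(1,0,0)$ marked. Two of them, $\cH(c)$ and $\cH(c')$, are isomorphic as marked manifolds if and only if
\[ c(z,u)\equiv c'(\lambda Rz,\,Bu+Cz) \pmod A \]
for some $\lambda>0$, some Lorentz transformation $R$ preserving $L$, some $B\in\GL(k)$ and some linear map $C$.
\item[3)] If $n\ge3$ and all singular rays are nodes, then there are finitely many. For each of them, $c$ can be chosen such that $c(1,y)=1+c_2(y)+c_3(y)$ for $|y|=1$, with $c_j$ a spherical harmonic of degree $j$. The pair $(c_2,c_3)$ is determined by the marked manifold up to $\OO(n-1)$.
\end{enumerate}
\end{Th}

It was observed in \cite{CDL} that for $n\le2$ a projective special real manifold is complete if and only if it is closed. Cort\'es, Nardmann and Suhr \cite{CNS} proved this for all $n$. They also proved it in higher degree under a regularity assumption at infinity, and asked whether it holds for all polynomials. The question is recorded as open, already for quartics, in \cite{L1,L2}. The answer is yes.

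\begin{Th}\label{T3}
Let $h$ be a homogeneous polynomial of degree $D\ge2$ on $\bR^{n+1}$, and let $\cH$ be a connected open subset of $\{h=1\}$ on which $g=-\p^2h|_{T\cH\times T\cH}$ is positive definite. Then $(\cH,g)$ is complete if and only if $\cH$ is closed in $\bR^{n+1}$.
\end{Th}

Section \ref{S1} collects the known results that we use. In Section \ref{S2} we show that a regular manifold has a canonical base point, the unique one at which $\|q\|$ is smallest. Section \ref{S3} treats the singular manifolds by projection from a singular point, a classical device for cubic surfaces \cite{BW}. In Section \ref{S4} we prove Theorem \ref{T1}, using the Hessian determinant to find a base point. The moduli of \emph{smooth} real cubic surfaces have a different description, by periods, in \cite{ACT}. Section \ref{S5}, which does not depend on Sections \ref{S2}--\ref{S4}, contains the proof of Theorem \ref{T3}.

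For $n\ge4$, Theorem \ref{T2} lists all complete manifolds, but the list is not free of repetitions in the singular case; see the open problem at the end of Section \ref{S3}.

\section{Setting of the classification problem}\label{S1}

\begin{Def}\label{psr}
A hypersurface $\cH$ as in Theorem \ref{T3} with $D=3$ is called a \emph{projective special real manifold}. An \emph{isomorphism} between two of them is a linear automorphism of $\bR^{n+1}$ taking one onto the other.
\end{Def}

An isomorphism identifies the defining polynomials, since it does so on an open cone.

Let the degree $D$ be arbitrary for the moment, and put $U=\bR^{>0}\cdot\cH$ and $\xi_p=\frac1Ddh_p$ for $p\in\cH$. We use the following facts from \cite[Sections 1.2 and 1.3]{CNS}. If $\cH$ is complete, then it is closed. If $\cH$ is closed, then $U$ is an open convex cone, the section $U\cap(p+T_p\cH)$ is bounded, and $h^{1/D}$ is strictly concave on this section, with its maximum at $p$. For closed $\cH$ it follows that:
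\begin{itemize}
\item[(F1)] $h=0$ on $\p U$, so $U$ is a component of $\{h>0\}$.
\item[(F2)] $\xi_p>0$ on $\overline U\setminus\{0\}$. Thus every $e\in U$ has the form $\xi_p(e)(p+w)$ with $w\in T_p\cH$ and $p+w\in U$.
\item[(F3)] $0<h<1$ on $U\cap(p+T_p\cH)$ away from $p$. Hence $\xi_p(p')>1$ for $p'\in\cH\setminus\{p\}$.
\end{itemize}

From now until the end of Section \ref{S4}, $D=3$ and $n\ge2$. We denote a cubic form and its symmetric trilinear form by the same letter. For $p\in\cH$ and $y\in T_p\cH$ put
\[ |y|^2=-h(p,y,y),\qquad q_p(y)=\tfrac12h(y),\qquad r(p)=\|q_p\|. \]
Then $h(tp+y)=h_{q_p}(t,y)$ and $\xi_p=t$. We call $(t,y)$ the \emph{coordinates at $p$}. By \cite[Theorem 1.1]{L1} and \cite[Theorem 2.5]{CNS}:
\begin{itemize}
\item[(F4)] The component of $\{h_q=1\}$ through $(1,0)$ is a complete projective special real manifold if and only if $\|q\|\le1$. In that case it equals $\cH_q$.
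\end{itemize}

A form $f$ with $f(p)>0$ is \emph{real-rooted in the direction $p$} if $t\mapsto f(tp+v)$ has only real roots for every $v$. By G\aa rding's theorem \cite{G}, $f$ is then real-rooted in every direction in the component of $\{f>0\}$ containing $p$. The discriminant shows (cf.\ \cite{S,N}):
\begin{itemize}
\item[(F5)] For $\alpha>0$, the form $\alpha t^3-3t|y|^2+2q(y)$ is real-rooted in the direction $(1,0)$ if and only if $\alpha\|q\|^2\le1$.
\end{itemize}

Define symmetric operators $Q_w$ by $\langle Q_wy,y'\rangle=q(w,y,y')$. Then $Q_vv=\|q\|v$ for $v\in\Max(q)$, and
\begin{equation}\label{hess}
\frac16\,\p^2h_q(t,w)=\begin{pmatrix}t&-w^T\\-w&-tI+2Q_w\end{pmatrix}.
\end{equation}

\begin{Lem}\label{sing}
Let $\|q\|\le1$. The nonzero real critical points of $h_q$ are the multiples of the vectors $(1,v)$ with $|v|=q(v)=1$. Each such vector spans a singular ray of $\cH_q$, whose corank is the multiplicity of $\frac12$ as an eigenvalue of $Q_v$. In particular, $\cH_q$ is regular if and only if $\|q\|<1$.
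\end{Lem}
\begin{proof}
The equation $dh_q=0$ reads $t^2=|y|^2$, $Q_yy=ty$, which gives the first claim. We have $(1,v)\in\p U$ because $h_q(1,sv)=(1-s)^2(1+2s)$. At $(1,v)$, the matrix (\ref{hess}) is the direct sum of a $2\times2$ block of rank one and of $(2Q_v-I)|_{v^\perp}$.
\end{proof}

\section{Classification of regular manifolds}\label{S2}

A cubic $q$ is balanced if and only if every linear form is nonnegative at some point of $\Max(q)$. We shall use the following consequence of compactness. If $F_s=q+s\dot F+O(s^2)$ uniformly on the unit sphere, with $\dot F$ continuous and negative on $\Max(q)$, then $\max F_s<\|q\|$ for small $s>0$.

\begin{Prop}\label{exist}
On a regular complete $\cH$ the function $r$ attains its minimum. At a minimum point $p$, the cubic $q_p$ is balanced.
\end{Prop}
\begin{proof}
The function $r$ is continuous, and $r<1$ by Lemma \ref{sing}. For the first claim it suffices to show that $r\to1$ at infinity. Let $p_j\in\cH$ be divergent. Passing to a subsequence, we can write $p_j=\epsilon_j^{-1/3}\hat p_j$ with $\epsilon_j=h(\hat p_j)\to0$ and $\hat p_j\to\hat p\in\p U\setminus\{0\}$. Fix $e\in U$. The linear form $dh_{\hat p}$ is nonzero, and it is nonnegative on the open set $U$ by (F2). So $dh_{\hat p}(e)>0$. Therefore
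\[ \alpha_j:=\frac{h(\hat p_j,\hat p_j,e)}{\epsilon_j}\to\infty,\qquad
\beta_j:=\frac{h(\hat p_j,e,e)}{\epsilon_j}=O(\alpha_j),\qquad
\gamma_j:=\frac{h(e)}{\epsilon_j}=O(\alpha_j). \]
The vector $w_j=\epsilon_j^{-1/3}(e-\alpha_j\hat p_j)$ is tangent to $\cH$ at $p_j$, and
\[ r(p_j)\ge\frac{q_{p_j}(w_j)}{|w_j|^3}=\frac{2\alpha_j^3-3\alpha_j\beta_j+\gamma_j}{2(\alpha_j^2-\beta_j)^{3/2}}\longrightarrow1. \]

For the second claim we compute the first variation of $q=q_p$, cf.\ \cite[Section 3]{L1}. Let $p_s=p+sw+O(s^2)$ be a curve in $\cH$, and let $y\in T_p\cH$ be a unit vector. Its projection along $p$ to $T_{p_s}\cH$ is $y_s=y+2s\langle w,y\rangle p+O(s^2)$. Up to $O(s^2)$ we find
\[ |y_s|^2=1-2s\,q(w,y,y),\qquad q_{p_s}(y_s)=q(y)-3s\langle w,y\rangle. \]
Hence
\[ \frac{q_{p_s}(y_s)}{|y_s|^3}=q(y)+3s\big(q(y)\,q(w,y,y)-\langle w,y\rangle\big)+O(s^2). \]
For $y\in\Max(q)$ the coefficient of $s$ is $-3(1-r(p)^2)\langle w,y\rangle$. If $q$ is not balanced, we can choose $w$ with $\langle w,\cdot\rangle>0$ on $\Max(q)$. Then $r(p_s)<r(p)$ for small $s>0$.
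\end{proof}

\begin{Prop}\label{unique}
Let $\cH$ be regular and complete, and let $q_p$ be balanced. Then $r(p')>r(p)$ for all $p'\in\cH\setminus\{p\}$.
\end{Prop}
\begin{proof}
Put $r=r(p)<1$ and $\xi'=\xi_{p'}$, and suppose that $r(p')\le r$. By (F3), $a:=\xi'(p)>1$.

If $r=0$, then $h=\xi_p\cdot(t^2-3|y|^2)$ with an irreducible quadratic factor, and likewise $\xi'$ divides $h$. Thus $\xi'=a\xi_p$ and $\xi_p(p')=1/a<1$, contrary to (F3).

Now let $r>0$. Put $\kappa=r^{-2}-1>0$ and
\[ f=h+\kappa\,\xi'^3. \]
In the coordinates at $p'$ we have $f=r^{-2}t^3-3t|y|^2+2q_{p'}(y)$. By (F5), $f$ is real-rooted in the direction $p'$. Since $f>0$ on $U$, G\aa rding's theorem shows that $f$ is also real-rooted in the direction $p$. As $q_p$ is balanced, there is $v\in\Max(q_p)$ with $b:=\xi'(v)\ge0$. The polynomial
\[ P(t)=f(tp+v)=t^3-3t+2r+\kappa(at+b)^3 \]
has three real roots. They are all negative, because $P(0)>0$ and, for $t>0$,
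\[ P(t)>(1+\kappa)t^3-3t+2r=r^{-2}(t-r)^2(t+2r)\ge0. \]
Writing $P=\alpha t^3+3\beta t^2+3\gamma t+\delta$, we conclude that $\gamma>0$. Moreover $\gamma^2\ge\beta\delta$ by Newton's inequality. But $\beta=\kappa a^2b$, $\gamma=\kappa ab^2-1$ and $\delta=2r+\kappa b^3$. So $\gamma^2<\kappa^2a^2b^4\le\beta\delta$, a contradiction.
\end{proof}

The next lemma is an instance of Kolmogorov's criterion for best uniform approximation.

\begin{Lem}\label{coset}
Every class of cubic forms modulo $\{|y|^2\ell \mid \ell\text{ linear}\}$ contains exactly one balanced form, namely its unique element of least norm.
\end{Lem}
\begin{proof}
Let $q$ have least norm in its class. If some $\ell$ were positive on $\Max(q)$, then $q-s|y|^2\ell$ would have smaller norm for small $s>0$. So $q$ is balanced.

Conversely, let $q$ be balanced and suppose $\|q+|y|^2\ell\|\le\|q\|$. Choose $v\in\Max(q)$ with $\ell(v)\ge0$. Then $\ell(v)=0$, and $v$ maximizes both $q$ and $q+\ell$ on the sphere. Hence $\ell$ also vanishes on $v^\perp$, so $\ell=0$.
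\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, part 1)]
By Propositions \ref{exist} and \ref{unique}, there is exactly one $p\in\cH$ for which $q_p$ is balanced. An isomorphism $\cH_q\to\cH_{q'}$, with $q$ and $q'$ balanced and of norm less than $1$, therefore fixes $(1,0)$. It preserves the tangent space at this point and its scalar product. So it is an element of $\OO(n)$ carrying $q$ to $q'$.

Every class in Lemma \ref{coset} contains exactly one harmonic cubic. Thus the linear projection to the harmonic part maps the balanced forms with $\|q\|<1$ bijectively and $\OO(n)$-equivariantly onto the image $\mathcal D_n$ of the whole ball $\{\|q\|<1\}$. This image is bounded, open and convex.
\end{proof}

\section{Classification of singular manifolds}\label{S3}

An admissible $c$ satisfies $c(0,u)\ge0$ for all $u$, hence $c(0,u)=0$. So $c$ has degree at most two in $u$.

\begin{proof}[Proof of Theorem \ref{T2}, part 2)]
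Let $\cH$ be complete, and let $e$ span a singular ray of corank $k$. The form $h(e,\cdot,\cdot)$ is a limit of the forms $h(p,\cdot,\cdot)$, $p\in U$, each of which has exactly one positive eigenvalue. As a quadratic form it is positive on $U$, by (F2). Its kernel contains $e$ and has dimension $k+1$. So there are coordinates in which $e=(1,0,0)$, $\p_xh=A(z)$ and $U\subset\{z\in L\}$. In these coordinates $h=xA(z)-c(z,u)$.

The set $\{z\in L,\ h>0\}$ is an epigraph over $L\times\bR^k$, so it is connected. By (F1) it equals $U$, and thus $\cH=\cH(c)$. If $c(z,u)<0$ for some $z\in\p L$, then $(0,z,u)$ would be a point of $\p U$ with $h>0$, which is impossible. A tangent vector of the form $(\dot x,0,\dot u)$ has squared length $\p_u^2c(\dot u,\dot u)$ with respect to $g$. Hence $c$ is admissible.

Conversely, let $c$ be admissible, $h=xA-c$ and $p\in\cH(c)$. As $h\le0$ for $z\in\p L$, the graph $\cH(c)$ is a component of $\{h=1\}$. We claim that $h$ is real-rooted in the direction $p$. If $m=0$, then $h$ is the product of $z_0$ and a quadratic form of signature $(1,n)$, both positive at $p$, and the claim is clear. For $m\ge1$ we use the usual interlacing argument, cf.\ \cite{KPV}. For generic $v$, the $z$-component of $sp+v$ lies in $-\p L$ at a parameter $s_1$ and in $\p L$ at a parameter $s_2>s_1$. Thus $h(s_1p+v)\ge0\ge h(s_2p+v)$. The monic cubic $s\mapsto h(sp+v)$ therefore has a root $\le s_1$ and a root $\ge s_2$, so all its roots are real. By continuity this holds for all $v$.

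For $y\in T_p\cH(c)$, the polynomial $h(tp+y)=t^3+3t\,h(p,y,y)+h(y)$ has only real roots. Hence $h(p,y,y)\le0$, and equality forces $h(y)=0$. In the case of equality, $h=1$ on the line $p+\bR y$, which therefore lies in $\cH(c)$. Since $L$ contains no line, the $z$-component of $y$ vanishes. Its $u$-component then vanishes because $\p_u^2c>0$, and its $x$-component because $A>0$. So $h(p,\cdot,\cdot)$ is negative definite on $T_p\cH(c)$, and $h$ takes the form $h_q$ at $p$. By (F5) and (F4), $\cH(c)$ is a complete projective special real manifold. Clearly $(1,0,0)$ spans a singular ray of corank $k$.

An isomorphism of marked manifolds multiplies $(1,0,0)$, and hence $A=\p_xh$, by positive constants, and it preserves the condition $z\in L$. So it has the form
\[ (x,z,u)\mapsto(\lambda^{-2}x+\ell(z,u),\ \lambda Rz,\ Bu+Cz) \]
with $\ell$ linear. Such a map takes $\cH(c)$ to $\cH(c')$ if and only if $c'(\lambda Rz,Bu+Cz)=c+\lambda^2A\ell$.
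\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, part 3)]
A node is an isolated singular point of the projective hypersurface $\{h=0\}$, so there are finitely many. Mark one of them. Then $k=0$ and $m=n-1\ge2$. Write $z=(t,y)$. Modulo $A$, the form $c$ has a unique representative annihilated by the wave operator, and we work with this one:
\[ c=a\Big(t^3+\frac3m\,t|y|^2\Big)+\Big(t^2+\frac{|y|^2}{m+2}\Big)c_1(y)+t\,c_2(y)+c_3(y). \]
Here $c_j$ is harmonic of degree $j$. The mean value of $c$ over the sphere $S=\{t=|y|=1\}$ is $(1+\frac3m)a$.

Let $\phi$ be the restriction of $c$ to the hyperbolic space $\{A=1\}\cap L$. Along the geodesic $(\cosh s,\,w\sinh s)$, $|w|=1$, we have $\phi(0)=a$, $\phi'(0)=c_1(w)$ and
\[ \phi''(0)=3a+\frac6m\,a+2c_2(w)=a+c(1,w)+c(1,-w)\ge a. \]
By Lorentz invariance, $\phi$ is convex. If $c\ne0$, then $\phi$ is positive and strictly convex.

Suppose that $\phi$ is not proper. Being convex and nonnegative, it is then bounded on a geodesic ray. Choose coordinates with $A=z_+z_--|z'|^2$ in which this ray is the orbit of the centre of $S$ under the boosts $\beta_s:z_\pm\mapsto e^{\pm s}z_\pm$, $s\ge0$. The forms $c\circ\beta_s$ are nonnegative on $S$ and have bounded mean value. They are therefore bounded in the finite-dimensional space of cubics annihilated by the wave operator. So no monomial of $c$ has higher degree in $z_+$ than in $z_-$. It follows that $\p h/\p z_+=z_-\,(x-\ell(z_-,z'))$ with $\ell$ linear. Thus the $z_+$-axis consists of critical points of $h$ at which $\p^2h$ has rank $2<n$. By Lemma \ref{sing} there is a singular ray which is not a node, contrary to our assumption.

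Hence $\phi$ is proper and strictly convex, and has exactly one critical point. The condition $c_1=0$ says that this point is $(1,0)$, which determines $R$ up to $\OO(m)$. The condition $(1+\frac3m)a=1$ determines $\lambda$.
\end{proof}

\begin{Rem}
Theorem \ref{T2} contains the classification of \cite{CDL}. For $n=2$ the harmonic cubics are balanced, by their threefold symmetry. So the regular surfaces are given by $q=r\,\mathrm{Re}(y_1+iy_2)^3$ with $0\le r<1$; these are the cases d) and f) of \cite[Theorem 1]{CDL}. Part 2) yields the polynomials $xyz$, $xyz-y^3$ and $xyz-y^3-z^3$ for $k=0$, and $z(xz-u^2)$ for $k=1$. These are the cases a), c), e) and b) there.
\end{Rem}

\noindent\textbf{Open problem:} \emph{For $n\ge4$, find normal forms for the singular manifolds which do not depend on a marked ray and which are unique up to a compact group also in the presence of rays of positive corank.}

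\section{Classification of complete threefolds}\label{S4}

In this section $n=3$, and $\cH$ is complete.

\subsection{Threefolds with at most nodes}

Consider the function $\Phi=\log|\det\p^2h|$ on $\cH$. A linear change of coordinates changes it by a constant. In the coordinates at $p$, (\ref{hess}) gives $|\det\p^2h(1,w)|=6^4\det(I-2Q_w+ww^T)$ for small $w$. Since $\det\p^2h$ has degree $4$, in the chart $w\mapsto h(1,w)^{-1/3}(1,w)$ we obtain
\begin{equation}\label{Phi}
\Phi=\Phi(p)-2\tr Q_w+5|w|^2-2\tr Q_w^2+O(|w|^3).
\end{equation}
As $\Delta q_p(w)=6\tr Q_w$, the point $p$ is critical for $\Phi$ if and only if $q_p$ is harmonic.

\begin{Lem}\label{harm}
If $q_p$ is harmonic, then $p$ is a nondegenerate local minimum of $\Phi$, and all singular rays of $\cH$ are nodes.
\end{Lem}
\begin{proof}
Banach's theorem \cite{B} states that $|q(u,v,w)|\le\|q\|\,|u|\,|v|\,|w|$; for its use in this context see also \cite{N}. So for $|w|=1$ the three eigenvalues of $Q_w$ lie in $[-1,1]$. Their sum is zero, whence $\tr Q_w^2\le2$. The quadratic term in (\ref{Phi}) is thus at least $|w|^2$.

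If $(1,v)$ spans a singular ray, then $Q_v$ has the eigenvalue $1$. It cannot also have the eigenvalue $\frac12$, since the third one would be $-\frac32$. Now apply Lemma \ref{sing}.
\end{proof}

The next proof adapts the Hilbert--Mumford analysis of cubic surfaces \cite{MFK}.

\begin{Lem}\label{below}
If all singular rays of $\cH$ are nodes, then $\Phi$ is bounded below.
\end{Lem}
\begin{proof}
Suppose that $\Phi(p_j)\to-\infty$. Choose $\varphi_j\in\GL(4)$ with $\varphi_j(1,0)=p_j$ and $h\circ\varphi_j=h_{q_j}$. Then $(\det\varphi_j)^2e^{\Phi(p_j)}=6^4$, so $|\det\varphi_j|\to\infty$. The forms $h_{q_j}$ are bounded, so $h\circ\psi_j\to0$ for $\psi_j=|\det\varphi_j|^{-1/4}\varphi_j$.

Write $\psi_j=R_jd_jR_j'$ with $R_j,R_j'$ orthogonal and $d_j$ diagonal, with decreasing positive entries. We may assume that $R_j\to R$. Since $h\circ R_j\circ d_j\to0$, every monomial of $f=h\circ R$ is rescaled by $d_j$ with a factor tending to $0$. Take the logarithms of the entries of $d_j$ for one large $j$. This gives weights $\rho_0\ge\rho_1\ge\rho_2\ge\rho_3$ for the coordinates $X_0,\dots,X_3$, with sum zero, such that all monomials of $f$ have negative weight. In particular $\rho_0>0$.

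\emph{Case $2\rho_0+\rho_3\ge0$.} No monomial of $f$ is divisible by $X_0^2$, so the $X_0$-axis is singular. By Lemma \ref{sing} it contains a node, that is, $\p f/\p X_0$ is a nondegenerate quadratic form in $X_1,X_2,X_3$. Hence, for some permutation $\sigma$, the three monomials $X_0X_iX_{\sigma(i)}$ occur in $f$. Their weights add up to $3\rho_0+2(\rho_1+\rho_2+\rho_3)=\rho_0>0$, a contradiction.

\emph{Case $2\rho_0+\rho_3<0$.} Then $\rho_1+\rho_2>\rho_0$, so $\rho_2>0$ and $X_3$ divides $f$. Thus $h=\ell B$ with $\ell$ linear. At a nonzero common real zero of $\ell$ and $B$, we would have $dh=0$ and $\p^2h$ would have rank at most $2$. This is excluded, so $B$ is definite on $\ker\ell$. In suitable coordinates $h=t(\alpha t^2-3|y|^2)$. Real-rootedness forces $\alpha>0$, so we may take $\alpha=1$. The only convex component of $\{h>0\}$ is $\{t>\sqrt3|y|\}$. Hence $t\ge1$ on $\cH$, and $e^\Phi=6^4t^2(t^2+|y|^2)$ is bounded away from zero. This is again a contradiction.
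\end{proof}

\begin{Prop}\label{nodal}
If all singular rays of $\cH$ are nodes, then $q_p$ is harmonic for exactly one $p\in\cH$.
\end{Prop}
\begin{proof}
The norm $|d\Phi_p|$ and the least eigenvalue of the Riemannian Hessian $\nabla^2\Phi_p$ are continuous functions of $q_p$ alone, defined on the compact set $\{\|q\|\le1\}$. So $|d\Phi|$ is bounded and, by Lemma \ref{harm}, there is $\delta>0$ such that $\nabla^2\Phi\ge\delta g$ wherever $|d\Phi|<\delta$.

As $\cH$ is complete, the flow of $-\mathrm{grad}\,\Phi$ exists for all times. By Lemma \ref{below}, each flow line enters the set $\{|d\Phi|<\delta\}$. From then on $\frac{d}{ds}|d\Phi|^2\le-2\delta|d\Phi|^2$. So the flow line has finite length and converges to a critical point. All critical points are nondegenerate local minima, so their basins of attraction are open. These basins are disjoint and cover the connected manifold $\cH$. Hence there is exactly one.
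\end{proof}

\subsection{Threefolds with a singular ray of positive corank}

\begin{Prop}\label{list}
The complete threefolds with a singular ray of positive corank are, up to isomorphism, the manifolds b)--h) of Theorem \ref{T1}. No two of these are isomorphic.
\end{Prop}
\begin{proof}
We apply Theorem \ref{T2}, part 2). If $k=2$, then $m=0$. Modulo $A=z_0^2$, the form $c$ is $z_0$ times a positive definite quadratic form on $\bR^2$. This gives h).

If $k=1$, choose coordinates with $A=yz$ and $L=\{y>0,\ z>0\}$. Modulo $A$, an admissible form is $yN_1(y,u)+zN_2(z,u)$. Here $N_1,N_2$ are positive semidefinite quadratic forms, and their coefficients $\mu_1,\mu_2$ of $u^2$ are not both zero. A substitution $u\mapsto u+\alpha y+\beta z$ diagonalizes both forms, so that
\[ h=xyz-y(\mu_1u^2+\nu_1y^2)-z(\mu_2u^2+\nu_2z^2),\qquad \mu_i,\nu_i\ge0. \]
The numbers $\mu_i$ and $\nu_i=\min_uN_i(1,u)$ are not affected by such substitutions. The remaining equivalences are generated by the exchange of the indices and the rescalings
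\[ (\mu_i,\nu_i)\mapsto(\lambda_i\tau\mu_i,\ \lambda_i^3\nu_i),\qquad \lambda_1,\lambda_2,\tau>0. \]
If all four numbers are positive, the only invariant is $b=\nu_2\mu_1^3/(\nu_1\mu_2^3)$, up to inversion. This gives b) with $0<b\le1$. Otherwise all nonzero numbers can be scaled to $1$. For $\mu=(1,1)$ we get b) with $b=0$, and c). For $\mu=(1,0)$ we get d), e), f) and g). These manifolds are pairwise non-isomorphic as marked manifolds.

It remains to forget the marking. A critical point of $h$ satisfies $yz=0$, and if $y=z=0$ then $u=0$. The critical points with $z=0\ne y$ are those with $\nu_1=0$, $\mu_1u=0$ and $xy=\mu_2u^2$. For $\mu_1>0=\nu_1$ they give one singular ray, which is a node since $\p_yh=xz-\mu_1u^2$. For $\mu_1=\nu_1=0$ they give infinitely many. The case $y=0\ne z$ is symmetric.

Thus b)--e) have finitely many singular rays, and the marked ray is the only one which is not a node. So isomorphisms between them respect the marking, and none of them has a ray of corank $2$, as h) does. The manifolds f) and g) have infinitely many singular rays, whereas h) has only one. Finally, f) and g) differ in the rank of their quadratic factor.
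\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{harm} and Proposition \ref{nodal}, the manifolds a) are exactly those all of whose singular rays are nodes. An isomorphism between two of them fixes the unique critical point $(1,0)$ of $\Phi$, so it belongs to $\OO(3)$. The harmonic cubics on $\bR^3$ form a space of dimension $7$, which leaves four parameters. All other complete threefolds are covered by Proposition \ref{list}.
\end{proof}

\section{Completeness in arbitrary degree}\label{S5}

Let $h$ and $\cH$ be as in Theorem \ref{T3}, and assume that $\cH$ is closed. Polynomiality enters only through Markov's inequality \cite{R}: a polynomial $P$ of degree at most $D$ satisfies $\max|P'|\le\frac{2D^2}{l}\max|P|$ on any interval of length $l$.

\begin{Lem}\label{markov}
If $p\in\cH$, $w\in T_p\cH$ and $p+w\in U$, then $g(w,w)\le2D^4$.
\end{Lem}
\begin{proof}
By convexity of $U$ and (F3), the polynomial $P(s)=h(p+sw)$ satisfies $|P-\frac12|\le\frac12$ on $[0,1]$. Two applications of Markov's inequality give $|P'|\le D^2$ and $|P''|\le2D^4$ on $[0,1]$. Now note that $g(w,w)=-P''(0)$.
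\end{proof}

\begin{Prop}\label{dist}
The Riemannian distance $d$ of $(\cH,g)$ satisfies
\[ \log\xi_p(e)\le\sqrt2\,D\;d(p,e)\qquad\text{for all } p,e\in\cH. \]
\end{Prop}
\begin{proof}
Fix $e\in\cH$ and consider the function $f(p)=\log\xi_p(e)$ on $\cH$. It is smooth by (F2), and $f(e)=0$. Given $p$, write $e=\xi_p(e)(p+w)$ as in (F2). For $v\in T_p\cH$, Euler's identity gives $\p^2h_p(v,p)=(D-1)dh_p(v)=0$. Therefore
\[ df_p(v)=\frac{\p^2h_p(v,e)}{D\,\xi_p(e)}=\frac1D\,\p^2h_p(v,p+w)=-\frac1D\,g(v,w). \]
By Lemma \ref{markov}, $|df|\le\sqrt2\,D$ everywhere. Integrating along curves from $e$ to $p$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Completeness implies closedness, as recalled in Section \ref{S1}. Conversely, let $\cH$ be closed and fix $p\in\cH$. By Proposition \ref{dist}, the metric ball of radius $\rho$ around $p$ is contained in
\[ \cH\cap\{e\in\overline U \mid \xi_p(e)\le\exp(\sqrt2\,D\rho)\}. \]
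This set is compact, because $\cH$ is closed and $\xi_p>0$ on $\overline U\setminus\{0\}$. Hence $(\cH,g)$ is complete.
\end{proof}

\end{document}
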